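\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\tL}{\tilde L}
\newcommand{\tx}{\tilde x}
\newcommand{\hX}{\hat\Xi}
\newcommand{\hW}{\hat W}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}

\begin{document}

\begin{center}{\large\textbf{One-particle density matrix of trapped one-dimensional\\
impenetrable bosons to all orders in $1/N$}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
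\end{center}

\section*{Abstract}
{\bf We prove a complete large-$N$ expansion for the one-particle density matrix of the Tonks-Girardeau gas in an arbitrary smooth trap with a connected cloud and regular edges. The first term is the conformal field theory formula of Brun and Dubail. The others are organized in Friedel harmonics, and the leading amplitude of every harmonic is found in closed form. The correction of order $1/N$ has no smooth part, which yields an explicit formula with relative error $O(1/N^2)$. The proof rests on a Riemann-Hilbert problem in the complex energy plane.}

\vspace{10pt}
\noindent\rule{\textwidth}{1pt}
\tableofcontents
\noindent\rule{\textwidth}{1pt}

\section{Introduction}

Bosons on a line with contact repulsion \cite{LL} become impenetrable when the coupling is sent to infinity \cite{Gir}. This regime, the Tonks-Girardeau gas, has been reached with ultracold atoms \cite{exp}. For $N$ particles of mass $m$ in a trap $V$, the Hamiltonian is
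\begin{equation}
H=\sum_{j=1}^N\Big(-\frac{\hbar^2}{2m}\partial_{u_j}^2+V(u_j)\Big)+g\sum_{j<l}\delta(u_j-u_l),\qquad g\to+\infty .
\end{equation}
Density correlations in the ground state $|\psi\rangle$ are those of free fermions. Phase coherence is not, and it is measured by the \emph{one-particle density matrix}
\begin{equation}
g_1(x,x')=\langle\psi|\Psi^\dagger(x)\Psi(x')|\psi\rangle .
\end{equation}
Since experimental clouds contain few atoms, the finite-$N$ corrections to $g_1$ matter, and they are the subject of this paper.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
\textbf{Geometry}&\textbf{Terms of $g_1$}&\textbf{Method}&\textbf{Refs.}\\
\midrule
Ring&leading term&Toeplitz determinants&\cite{Len}\\
Infinite line&long-distance series&Painlev\'e equation&\cite{VT}\\
Harmonic trap&leading term&random matrices&\cite{FFGW,Kra}\\
Harmonic trap&oscillating terms&replicas&\cite{Gan}\\
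Arbitrary trap&leading term&field theory&\cite{BD,BD2,SPC}\\
Arbitrary trap&all orders, with remainder&Riemann-Hilbert&this paper\\
\bottomrule
\end{tabular}
\caption{Asymptotic results on $g_1(x,x')$ for impenetrable bosons.}
\label{tab}
\end{table}

We first recall what is known, see Table \ref{tab}. In the uniform gas, the decay $|x-x'|^{-1/2}$ goes back to Lenard and Widom \cite{Len}, and the subleading terms to Vaidya and Tracy and to Jimbo et al.\ \cite{VT}. Those terms oscillate at multiples of twice the Fermi wave number, a structure that Haldane argued is common to all one-dimensional quantum liquids \cite{Hal}. In a harmonic trap, the leading term was found by Forrester et al.\ \cite{FFGW} and proved by Krasovsky \cite{Kra}, and Gangardt obtained the oscillating terms from a replica calculation \cite{Gan}. These works exploit a link with random matrices that is lost in a general trap.

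For a general trap, Brun and Dubail \cite{BD} derived the leading term from conformal field theory (CFT) in curved space \cite{DSVC}, and left the corrections open. The approach was later extended to finite coupling \cite{BD2} and to anyons \cite{SPC}. Combined with Haldane's harmonics it also predicts oscillating terms, but it does not bound what it neglects. Closely related is the counting statistics of trapped free fermions, for which the variance and higher cumulants were predicted in Ref.\ \cite{SLMS}, and a central limit theorem for smooth test functions was proved in Ref.\ \cite{DL}. We know of no published expansion of $g_1$ with a controlled remainder beyond the leading order in a general trap.

Our setup is the semiclassical one of Ref.\ \cite{BD}. We assume that $V$ is $C^\infty$ and tends to $+\infty$ at infinity, that $V<\mu$ on an interval $(x_1,x_2)$, that $V>\mu$ outside $[x_1,x_2]$, and that $V'(x_1)V'(x_2)\ne0$. Define
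\begin{equation}
v(x)=\sqrt{\tfrac2m(\mu-V(x))},\quad \rho(x)=\frac{mv(x)}{\pi\hbar},\quad
\cN(x)=\int_{x_1}^x\rho(u)\,du,\quad \tx=\int_{x_1}^x\frac{du}{v(u)},
\end{equation}
and let $\tL$ be the value of $\tx$ at $x_2$. We keep $m,\mu,V$ fixed and tie $\hbar$ to $N$ by the exact relation
\begin{equation}\label{hN}
\cN(x_2)=N ,
\end{equation}
so that $\hbar$ is a constant times $1/N$. With $\theta=\pi\tx/\tL$ and $\theta'=\pi\tx'/\tL$, the formula of Ref.\ \cite{BD} reads
\begin{equation}\label{cft}
g_{\rm CFT}(x,x')=\frac{G^4(3/2)}{\sqrt{2\pi}}\sqrt{\frac{m}{2\hbar\tL}}\;
\frac{(\sin\theta\,\sin\theta')^{1/4}}{\big|\sin\frac{\theta-\theta'}2\,\sin\frac{\theta+\theta'}2\big|^{1/2}},
\end{equation}
where $G$ is Barnes' function. The corrections involve three more quantities,
\begin{equation}\label{defs}
\Lambda(x)=4\rho(x)v(x)\tL\sin\theta,\qquad
\eta=\Bigg|\frac{\sin\frac{\theta-\theta'}2}{\sin\frac{\theta+\theta'}2}\Bigg|,\qquad
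b(p)=\frac{G(\frac32+p)\,G(\frac32-p)}{G^2(\frac32)} .
\end{equation}
Note that $\Lambda$ is proportional to $N$, and that $b(0)=1$, $b(\pm1)=\frac12$, $b(\pm2)=-\frac3{16}$. Our main result is the following.

\begin{theorem}\label{main}
There are smooth functions $d_{pqk}(x,x')$, independent of $N$, with $d_{pq0}=1$ and $d_{001}=0$, such that for every $K$
\begin{equation}\label{full}
\frac{g_1(x,x')}{g_{\rm CFT}(x,x')}=\sum_{\substack{p,q\in\mathbb Z,\ k\ge0\\ p^2+q^2+k<K}}
i^{\,q-p}\,\frac{b(p)\,b(q)\,\eta^{2pq}}{\Lambda(x)^{p^2}\Lambda(x')^{q^2}}\;
e^{2\pi i[p\cN(x)+q\cN(x')]}\;\frac{d_{pqk}}{N^k}+O(N^{-K}),
\end{equation}
uniformly on compact subsets of $x_1<x<x'<x_2$. In particular,
\begin{equation}\label{first}
g_1(x,x')=g_{\rm CFT}(x,x')\left[1+\frac{\sin2\pi\cN(x)}{\Lambda(x)}-\frac{\sin2\pi\cN(x')}{\Lambda(x')}+O(N^{-2})\right].
\end{equation}
\end{theorem}

The relative error of Eq.\ \eqref{cft} is thus of order exactly $1/N$, and two explicit terms remove it. The absence of a smooth $1/N$ term refers to the convention \eqref{hN}. Along the way we obtain the counting statistics of the gas to all orders (Theorem \ref{fcs}).

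Apart from textbook WKB and Riemann-Hilbert theory, the proof takes one result from the literature: Charlier's formula for the Gaussian unitary ensemble \cite{Cha}, which fixes the leading coefficient. Several ideas are borrowed. Turning such determinants into Riemann-Hilbert problems is due to Its, Izergin, Korepin and Slavnov \cite{IIKS}, and local solutions are glued with Widom's determinant as in Refs.\ \cite{Wid,CGL}. That oscillating terms are integer shifts of the leading one is the idea behind the generalized Fisher-Hartwig conjecture \cite{BT}, and analytic continuation in the Fisher-Hartwig exponents was used by Ehrhardt \cite{Ehr}.

In section \ref{s2} we reduce $g_1$ to a Riemann-Hilbert problem with two counting parameters. In section \ref{s3} we solve it to all orders when these parameters are small. In section \ref{s4} we continue the result to the bosonic values and prove Theorem \ref{main}. Section \ref{s5} contains analytical checks, and section \ref{s6} our conclusions.

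\section{From the density matrix to a Riemann-Hilbert problem}\label{s2}

From now on $2m=1$. We write $y=(y_1,y_2)=(x,x')$, and an index $a=1,2$ means evaluation at $y_a$. For $\beta\in\mathbb C^2$ we write $\beta^2=\beta_1^2+\beta_2^2$ and $\beta\cdot\cN=\beta_1\cN_1+\beta_2\cN_2$. The Pauli matrices are $\sigma_1,\sigma_3$.

\subsection{Counting statistics}

Let $\phi_j$ be the real normalized eigenfunctions of $-\hbar^2\partial^2+V$, with energies $E_0<E_1<\dots$, and let $P$ project on the first $N$ of them. By the Bohr-Sommerfeld rule and Eq.\ \eqref{hN}, $E_{N-1}<\mu<E_N$ for large $N$. Let $\chi_a$ be the indicator function of $(-\infty,y_a)$, and set
\begin{equation}
f=e^{2\pi i(\beta_1\chi_1+\beta_2\chi_2)}=1+d_1\chi_1+d_2\chi_2,\qquad
d_1=e^{2\pi i\beta_2}(e^{2\pi i\beta_1}-1),\quad d_2=e^{2\pi i\beta_2}-1 .
\end{equation}
We regard $M=PfP$ as a symmetric $N\times N$ matrix. With $\phi=(\phi_0,\dots,\phi_{N-1})^T$, define
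\begin{equation}
F(\beta)=\det M,\qquad g(\beta)=\phi(y_1)^T\adj(M)\,\phi(y_2).
\end{equation}
Both are entire and $\mathbb Z^2$-periodic in $\beta$. The ground state is the modulus of a Slater determinant \cite{Gir}. Andr\'eief's identity therefore gives $F=\langle e^{2\pi i(\beta_1n_1+\beta_2n_2)}\rangle$, where $n_a$ counts the particles to the left of $y_a$. It also gives \cite{PB}
\begin{equation}
g_1(y_1,y_2)=g(\beta^*),\qquad\beta^*=(\tfrac12,\tfrac12),
\end{equation}
since $f(u)=\operatorname{sgn}(u-y_1)\operatorname{sgn}(u-y_2)$ at $\beta^*$. Finally, $\partial_aM=d_a\,\phi(y_a)\phi(y_a)^T$, where $\partial_a=\partial/\partial y_a$. Differentiating $\log\det M$ twice yields an identity of a well-known type \cite{TW},
\begin{equation}\label{bil}
F\,\partial_1\partial_2F-\partial_1F\,\partial_2F=-d_1d_2\,g^2 .
\end{equation}
So it is enough to study $F$.

\subsection{A contour in the energy plane}

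For complex $E$, let $\psi_L$ and $\psi_R$ be the solutions of $-\hbar^2\psi''+V\psi=E\psi$ that decay at $-\infty$ and $+\infty$. Let $L_a,R_a\in\mathbb C^2$ be their Cauchy data $(\psi,\hbar\partial_x\psi)^T$ at $y_a$. If $E$ is not an eigenvalue, $(L_a,R_a)$ is a basis, and we call $(\ell_a,\tilde\ell_a)$ the dual basis. For $c=(c_1,c_2)\in\mathbb C^2\oplus\mathbb C^2$, the function
\[
\cK(E)c=\sum_a\big[\ell_a(c_a)\,\chi_a\psi_L-\tilde\ell_a(c_a)\,(1-\chi_a)\psi_R\big]
\]
is the unique $L^2$ solution on $\mathbb R\setminus\{y_1,y_2\}$ whose Cauchy data drop by $c_a$ across $y_a$. Multiplication by $\chi_a$ preserves this space of solutions. Hence $\chi_a\cK=\cK\,\Pi_a$, with two commuting $4\times4$ projections
\begin{equation}\label{Pi}
\Pi_1=\begin{pmatrix}L_1\ell_1&L_1\ell_2\\0&0\end{pmatrix},\qquad
\Pi_2=\begin{pmatrix}1&0\\-R_2\tilde\ell_1&L_2\ell_2\end{pmatrix}.
\end{equation}

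Put $z=E-\mu$. Let $\Gamma$ be a smooth convex loop, symmetric about the real axis and oriented counterclockwise, that crosses the real axis at $\mu$ and at a point below $\min V$. We take it vertical in a small fixed disc $|z|\le2r$. The Riemann-Hilbert problem is to find $Y(E)$, analytic off $\Gamma$ with $Y(\infty)=1$, such that
\begin{equation}\label{RH}
Y_+=Y_-J,\qquad J=1+d_1\Pi_1+d_2\Pi_2=e^{2\pi i(\beta_1\Pi_1+\beta_2\Pi_2)},
\end{equation}
where $+$ is the inner side. We will move along the ray $t\beta$, $0\le t\le1$. A dot means $d/dt$, and a prime now means the derivative in the spectral variable.

\begin{lemma}\label{diff}
If $M$ is invertible and \eqref{RH} has an invertible solution, then
\begin{equation}
\frac{d}{dt}\log F=2\pi i\sum_a\dot\beta_a\langle n_a\rangle+\omega[J],\qquad
\omega[J]=\frac1{2\pi i}\oint_\Gamma\tr\big(Y_+^{-1}Y_+'J^{-1}\dot J\big)\,dE .
\end{equation}
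\end{lemma}

\begin{proof}
Let $\cC$ be the Cauchy projection of $L^2(\Gamma;\mathbb C^4)$ onto the space $H_+$ of functions analytic inside $\Gamma$, and let $T(A)=\cC A$ on $H_+$. Then $T(J)^{-1}=Y_+^{-1}\cC Y_-$. So $T(J)^{-1}T(\dot J)-T(J^{-1}\dot J)=(Y_+^{-1}\cC Y_+-\cC)J^{-1}\dot J$, and the bracket has the smooth kernel $[Y_+(E)^{-1}Y_+(\tilde E)-1]/[2\pi i(\tilde E-E)]$. Therefore
\begin{equation}\label{trace}
\tr\big[T(J)^{-1}T(\dot J)-T(J^{-1}\dot J)\big]=\omega[J].
\end{equation}
This holds for any smooth family of jumps that admits a solution.

Now let $\cS h=\frac1{2\pi i}\oint\cK(E)h(E)\,dE$, so that $\chi_a\cS=\cS\,\Pi_a$. By Green's formula, $\langle\phi_j,\cK(E)c\rangle=e_j(c)/(E-E_j)$ for a nonzero linear form $e_j$. It follows that $P\cS=\cS\cC$, that $\cS H_+$ is the range of $P$, and that $\cS\,T(\Pi_a)=P\chi_aP\,\cS$ on $H_+$.

The kernel of $\cS$ in $H_+$ consists of the $h$ for which $\cK h$ has no pole inside $\Gamma$. For such $h$, $\Pi_ah$ has no pole either, and lies in the kernel. Thus $T(\Pi_a)$ acts on the kernel as multiplication by $\Pi_a$, and the operator in \eqref{trace} vanishes there. On the quotient it equals $M^{-1}\dot M-2\pi i\sum_a\dot\beta_aP\chi_aP$. Taking the trace gives the claim.
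\end{proof}

\section{Small counting parameters}\label{s3}

In this section $y$ stays in a compact set, and $|\beta_a|\le\delta$ for a small $\delta\le1/8$ that does not depend on $N$. Formal series in $\hbar$ are truncated at some order. We write $A\simeq B$ if $A-B=O(\hbar^{s})$, where $s$ tends to infinity with that order. A \emph{regular series} is an asymptotic series in nonnegative powers of $\hbar$ whose coefficients are independent of $N$, analytic in $\beta$ and smooth in $y$. For $m\in\mathbb Z^2$ (the mass no longer appears), let
\[
X^m=\hbar^{2m\cdot\beta}e^{2\pi i\,m\cdot\cN},\qquad|m|=|m_1|+|m_2| .
\]

\begin{proposition}\label{small}
There are functions $c_{mk}(\beta,y)$, analytic in $\beta$ and smooth in $y$, such that for every $K$
\begin{equation}\label{exp}
F\,e^{-2\pi i\beta\cdot\cN}\hbar^{-\beta^2}=\sum_{k<K}\ \sum_{|m|\le k}c_{mk}\,\hbar^kX^m+O(\hbar^{K/2}).
\end{equation}
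The coefficient $c_{01}$ is odd in $\beta$, and $c_{00}$ equals
\begin{equation}\label{A}
A(\beta)=\eta^{2\beta_1\beta_2}\prod_aG(1+\beta_a)\,G(1-\beta_a)\,(\hbar\Lambda_a)^{-\beta_a^2}.
\end{equation}
\end{proposition}

\subsection{The jump matrix on two scales}

Let $\kappa=(V(x)-E)^{1/2}$ with $\Re\kappa>0$. Let $w=\kappa+\hbar^2w_2+\dots$ be the truncated formal solution of $w^2+\hbar^2w^{1/2}\partial_x^2w^{-1/2}=V-E$. It is even in $\hbar$, and odd and rational in $\kappa$. The WKB frame is
\begin{equation}
\Xi(x,E)=w^{-1/2}\begin{pmatrix}1&1\\w-u&-w-u\end{pmatrix},\qquad u=\frac{\hbar\,\partial_xw}{2w}.
\end{equation}
If the Cauchy data of a solution are written as $\Xi\,\xi$, then
\begin{equation}\label{frame}
\hbar\,\partial_x\xi=(w\sigma_3+\text{a matrix}\simeq0)\,\xi .
\end{equation}

We use the connection formula at a simple turning point, to all orders \cite{WKB}. For real $E$ near $\mu$ and $x$ inside the cloud, take the value of $\Xi$ at $E+i0$. Up to normalization,
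\begin{equation}\label{conn}
\xi_L\simeq\big(e^{-iS(x)},e^{iS(x)}\big)^T,\qquad
\xi_R\simeq\big(e^{-i(S(x)-S_0)},e^{i(S(x)-S_0)}\big)^T .
\end{equation}
Here the phases are real and, with $x_{1,2}(E)$ the turning points,
\[
S(x)=\frac1\hbar\int_{x_1(E)}^x\!\sqrt{E-V}-\frac\pi4+O(\hbar),\qquad
S_0=\frac1\hbar\int_{x_1(E)}^{x_2(E)}\!\sqrt{E-V}-\frac\pi2+O(\hbar).
\]
The remainders have expansions in powers of $\hbar$ with coefficients smooth in $(x,E)$. If $S(x)=\pi j$, then $\psi_L$ has $j$ zeros to the left of $x$.

There are two regimes on $\Gamma$. For $|z|\gg\hbar$ the waves do not reach the turning points, and we set
\[
\Pi_1^\out=\pi_1\oplus0,\qquad\Pi_2^\out=1\oplus\pi_2,\qquad\pi_a=\Xi(y_a)\diag(1,0)\,\Xi(y_a)^{-1}.
\]
For $z=\hbar\zeta$ they do. Let $\alpha_a=S(y_a)-\pi\cN_a+\frac\pi4$ and $\alpha=S_0-\pi N+\frac\pi2$. Replace $\hbar\alpha_a$ and $\hbar\alpha$ by their Taylor polynomials in $(z,\hbar)$. Then
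\begin{equation}\label{alpha}
\alpha_a=\tx_a\zeta+\hbar\,(\text{even polynomial in }\zeta)+\dots,\qquad
\alpha=\tL\zeta+\hbar\,(\text{even polynomial in }\zeta)+\dots
\end{equation}
Define $\Pi_a^\inn(\zeta)$ by inserting in \eqref{Pi} the vectors
\begin{equation}\label{LR}
L_a=\big(e^{-i\alpha_a},e^{i\alpha_a}\big)^T,\qquad
R_a=\big(e^{-i(\alpha_a-\alpha)},-e^{i(\alpha_a-\alpha)}\big)^T,\qquad\det(L_a,R_a)=-2\cos\alpha,
\end{equation}
expanding in $\hbar$ at fixed $\zeta$, and truncating. Since $0<\tx_1<\tx_2<\tL$, these matrices converge exponentially fast to limits $\Pi_a^\infty$ along the imaginary axis:
\[
(\Pi_1^\infty,\Pi_2^\infty)=\begin{cases}\big(\diag(1,0,0,0),\ \diag(1,1,1,0)\big),&\Im\zeta>0,\\
\big(\diag(0,1,0,0),\ \diag(1,1,0,1)\big),&\Im\zeta<0.\end{cases}
\]
We cut off $\Pi_a^\inn-\Pi_a^\infty$ smoothly between $|\zeta|=\hbar^{-1/4}$ and $2\hbar^{-1/4}$, which is an $O(\hbar^\infty)$ change.

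Finally, in the disc $|z|\le2r$ let $\hX$ be the analytic continuation of $\Xi(y_1)\oplus\Xi(y_2)$ from the upper half-plane, multiplied on the right by
\[
\Theta=\textstyle\bigoplus_ae^{-i(\pi\cN_a-\pi/4)\sigma_3}.
\]
Changing $\kappa$ to $-\kappa$ exchanges the columns of $\Xi$, up to a constant. So $\Pi_a^\out=\hX\,\Pi_a^\infty\hX^{-1}$ on both halves of $\Gamma$ in the disc.

\begin{lemma}\label{two}
On $\Gamma$, in $C^1$ norm, $\Pi_a\simeq\Pi_a^\out$ for $|z|\ge\hbar^{3/4}$, and $\Pi_a\simeq\hX\,\Pi_a^\inn(z/\hbar)\,\hX^{-1}$ for $|z|\le r$.
\end{lemma}

\begin{proof}
By complex conjugation we may take $\Im E\ge0$. Let $x$ be in a neighbourhood of $[y_1,y_2]$. For $\psi_L$ put $m_L=\hbar\partial_x\psi_L/\psi_L$ and
\[
\varrho=\frac{\xi_2}{\xi_1}=\frac{w-u-m_L}{w+u+m_L}.
\]
Multiplying the Schr\"odinger equation by $\bar\psi_L$ and integrating shows that $\Im m_L\le0$, and that $\Re m_L>0$ if $\Re E<\min V$. Near $\Gamma$ and in the upper half-disc, either $\Im w\le-c$, or else $\Re E<\min V$ and $\Re w\ge c$, for some $c>0$. Hence $\varrho$ is bounded, and \eqref{frame} gives
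\begin{equation}\label{ric}
\hbar\,\partial_x\varrho\simeq-2w\varrho,\qquad\hbar\,\partial_x\log\xi_1\simeq w .
\end{equation}
The same holds for $\psi_R$, with $\tilde\varrho=\xi_1/\xi_2$ and $x$ reversed. So the six ratios
\[
\varrho(y_a),\qquad\tilde\varrho(y_a),\qquad\xi_{L,1}(y_1)/\xi_{L,1}(y_2),\qquad\xi_{R,2}(y_2)/\xi_{R,2}(y_1)
\]
are bounded and analytic in $E$. In the WKB frames, $\Pi_1$ and $\Pi_2$ are polynomials in these ratios and in $(1-\varrho\tilde\varrho)^{-1}(y_a)$.

For $|z|\ge\hbar^{3/4}$ we have $\Re w\ge c\hbar^{3/4}$. By \eqref{ric} all six ratios are then $\simeq0$, which is the first claim.

For real $|z|\le\hbar^{1/2}$, Eq.\ \eqref{conn} shows that they are $\simeq$ constant phases times $e^{2i\alpha_a}$, $e^{2i(\alpha-\alpha_a)}$ and $e^{i(\alpha_2-\alpha_1)}$. By \eqref{alpha} these exponentials are bounded in the upper half-disc of radius $\hbar^{1/2}$. The differences are thus bounded analytic functions in that half-disc which are $\simeq0$ on its diameter. By the two-constants theorem they are $\simeq0$ for $|z|\le\hbar^{1/2}/3$.

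For $|\Re\zeta|\le c$ and $|\zeta|\le3\hbar^{-1/4}$, the denominator $1+e^{2i\alpha}$ stays away from zero. The Taylor remainder in $\hbar$ is a high power of $\hbar$ times a polynomial in $|\zeta|$ times $e^{-c|\zeta|}$. This proves the second claim for $|z|\le2\hbar^{3/4}$, and beyond that it reduces to the first. All estimates hold within a distance $c\hbar$ of $\Gamma$, so Cauchy's formula bounds the derivatives.
\end{proof}

\subsection{The mean particle number}

\begin{lemma}\label{mean}
There is a regular series $\mathfrak m_a$, independent of $\beta$ and without constant term, such that
\begin{equation}
\langle n_a\rangle\simeq\cN_a+\mathfrak m_a+\frac1{2\pi i}\int_{-ir}^{ir}\tr\Big(\hX^{-1}\hX'\,\big(\Pi_a^\inn-\Pi_a^\infty\big)\Big)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\psi_L$ to be analytic in $E$ and not identically zero for any $E$. The Wronskian identity shows that $\ell_a(L_a')$ has residue $\int_{-\infty}^{y_a}\phi_j^2$ at $E_j$. Hence $2\pi i\langle n_a\rangle=\oint\ell_a(L_a')\,dE$. On $\Gamma\setminus\{\mu\}$ we have $L_a=\xi_1\,\Xi\,(1,\varrho)^T$, so
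\[
\ell_a(L_a')=\frac{\xi_1'}{\xi_1}+\tr\big(\Xi'\,\Xi^{-1}L_a\ell_a\big)-\frac{\tilde\varrho\,\varrho'}{1-\varrho\tilde\varrho}.
\]

By Lemma \ref{two}, the second term gives the integral in the statement, plus $\oint(\Xi^{-1}\Xi')_{11}\,dE$. The latter is a regular series. It vanishes at $\hbar=0$, where $\Xi^{-1}\Xi'$ is off-diagonal.

The third term is negligible except near $\mu$, where it is $\pm2i\alpha_a'/(1+e^{\mp2i\alpha})$ on the upper and lower half-axis. Its integral is a regular series, and the two halves cancel at order $\hbar^0$.

For the first term, suppose that $S(y_a)=\pi j$ at $E=\mu$. Then $1+\varrho$ stays in the right half-plane along $\Gamma$. The function $\psi_L(y_a,E)=\xi_1w^{-1/2}(1+\varrho)$ has $j$ zeros inside $\Gamma$, by Sturm's theorem. The argument of $w$ increases by $\pi$ along $\Gamma$. So $\log\xi_1$ increases by $\simeq2iS(y_a)+i\pi/2$. By \eqref{ric}, both sides have the same derivative in $y_a$, so the formula extends to all $y_a$. It equals $2\pi i\cN_a$ plus a regular series without constant term.
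\end{proof}

\subsection{The outer and inner problems}

Let $J^\out$ and $J^\inn$ be $1+d_1\Pi_1+d_2\Pi_2$ with $\Pi_a^\out$ and $\Pi_a^\inn$ in place of $\Pi_a$. Set
\[
B=\diag(-\beta_1,\beta_1,-\beta_2,\beta_2),\qquad C=e^{i\pi\beta_1+2i\pi\beta_2}1_2\oplus e^{i\pi\beta_2}1_2,\qquad
\Delta(z)=\begin{cases}z^B,&\Re z>0,\\(-z)^BC,&\Re z<0.\end{cases}
\]
The jump of $\Delta$ across the upper or lower imaginary axis is $D=e^{\mp i\pi B}C$, which is also the limit of $J^\inn$. Both problems below reduce to jumps $1+O(\beta)$. They are therefore solved by a Neumann series \cite{Dei}, which preserves analytic and smooth dependence on parameters.

\emph{Outer problem.} The jump is $J^\out$ on $\Gamma\setminus\{\mu\}$. Dividing by $\hX\Delta\hX^{-1}$ in the disc $|z|<2r$ removes the jump there and leaves jumps $1+O(\beta)$. So there is a block-diagonal solution with $Y^\out(\infty)=1$ and
\begin{equation}
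Y^\out=U\,\Delta\,\hX^{-1}\qquad(|z|<2r),
\end{equation}
where $U$ is analytic and invertible. The matrices $Y^\out$ and $U\Theta^{-1}$ do not involve the phases $\cN_a$, and they are analytic in $\hbar$ near $0$.

\emph{Inner problem.} The jump is $J^\inn$ on $i\mathbb R$. Take a smooth diagonal jump that equals $D$ for $|\zeta|\ge1$. A scalar Cauchy integral gives a solution $\Phi^0=(1+O(1/\zeta))\Delta$ for it. After division by $\Phi^0$, the jump $J^\inn$ becomes $1$ plus a smooth, exponentially decaying function of size $O(\beta)$. So there is a solution
\begin{equation}
\Phi=W\Delta,\qquad W(\zeta)\sim1+\sum_{j\ge1}W_j\,\zeta^{-j}\quad(\zeta\to\infty).
\end{equation}
Here $W$ is analytic for $|\zeta|>2\hbar^{-1/4}$, the expansion is uniform in $\hbar$, and each $W_j$ is a regular series.

For these two problems the integral defining $\omega$ diverges logarithmically, because $D^{-1}\dot D$ is smaller by $2\pi i\dot B$ on the upper half-axis than on the lower one. The finite parts
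\begin{align}
\omega_\out&=\lim_{\epsilon\to0}\Big[\frac1{2\pi i}\int_{\Gamma,\,|z|>\epsilon}\tr\big(Y_+^{-1}Y_+'J^{-1}\dot J\big)^\out dz-\tr(B\dot B)\log\epsilon\Big],\\
\omega_\inn&=\lim_{s\to\infty}\Big[\frac1{2\pi i}\int_{-is}^{is}\tr\big(\Phi_+^{-1}\Phi_+'(J^\inn)^{-1}\dot J^\inn\big)\,d\zeta+\tr(B\dot B)\log s\Big]
\end{align}
are regular series.

\subsection{Gluing the two solutions}

Let $J^{\rm mod}$ equal $J^\out$ for $|z|>r$ and $\hX J^\inn\hX^{-1}$ for $|z|\le r$. Both $J$ and $J^{\rm mod}$ are $1+O(\beta)$, with $C^1$ norm $O(1/\hbar)$, and by Lemma \ref{two} they are $\simeq$ in $C^1$, as are their $t$-derivatives. Comparing the two Neumann series and their derivatives in $E$ gives $\omega[J]\simeq\omega[J^{\rm mod}]$. We now compute the right-hand side exactly.

On the circle $|z|=r$, put $\hW(z)=\hbar^BW(z/\hbar)\hbar^{-B}=1+O(\hbar^{1-2\delta})$. There are then $Z_0$ and $Z_\infty$, analytic inside and outside the circle, with $Z_\infty(\infty)=1$ and
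\begin{equation}\label{match}
Z_\infty U=Z_0\hW .
\end{equation}
The solution for $J^{\rm mod}$ is $Y=ZQ$, where $Q=Y^\out$ outside the circle and $Q=\hbar^B\Phi(z/\hbar)\hX^{-1}$ inside. Near the circle, $Q$ is $U\Delta\hX^{-1}$ on the outer side and $\hW\Delta\hX^{-1}$ on the inner side.

Insert $Y^{-1}Y'=Q^{-1}Q'+Q^{-1}Z^{-1}Z'Q$ in $\omega$. The matrix $Q_+J^{-1}\dot JQ_+^{-1}$ is the jump of $\dot QQ^{-1}$ across $\Gamma$, so Cauchy's theorem moves the second term onto the circle. Using the logarithmic derivative of \eqref{match}, we get
\begin{align}
2\pi i\,\omega[J^{\rm mod}]&=\oint_\Gamma\tr\big(Q_+^{-1}Q_+'J^{-1}\dot J\big)+\oint_{|z|=r}\tr\big((\hW^{-1}\hW'-U^{-1}U')\dot\Delta\Delta^{-1}\big)+I,\label{glue}\\
I&=\oint_{|z|=r}\tr\big(Z_\infty^{-1}Z_\infty'\dot UU^{-1}-Z_0^{-1}Z_0'\dot{\hW}\hW^{-1}\big),\nonumber
\end{align}
where $J$ stands for $J^{\rm mod}$.

In the second integral of \eqref{glue}, shrink the $U$ part onto $[-ir,ir]$ and push the $\hW$ part onto the rest of the imaginary axis. Since $\dot\Delta\Delta^{-1}$ jumps by $D^{-1}\dot D$, the result is
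\[
\int_{|z|<r}\tr\big(U^{-1}U'D^{-1}\dot D\big)\,dz+\int_{|z|>r}\tr\big(\hW^{-1}\hW'D^{-1}\dot D\big)\,dz .
\]
These pieces complete the integrals defining $\omega_\out$ and $\omega_\inn$. Indeed, on those two ranges their integrands are $\tr((U^{-1}U'+B/z-\hX^{-1}\hX')D^{-1}\dot D)$ and $\tr((\hW^{-1}\hW'+B/z)D^{-1}\dot D)$. The terms $B/z$ contribute $\tr(B\dot B)\log r$ and $-\tr(B\dot B)\log(r/\hbar)$. Hence
\begin{equation}\label{glue2}
\omega[J^{\rm mod}]=\omega_\out+\omega_\inn+\tr(B\dot B)\log\hbar+\frac I{2\pi i}
-\frac1{2\pi i}\int_{-ir}^{ir}\tr\Big(\hX^{-1}\hX'\big((J^\inn)^{-1}\dot J^\inn-D^{-1}\dot D\big)\Big)dz .
\end{equation}

The term $I$ is a total derivative, by Widom's formula \cite{Wid,CGL}. Let $\cC$ and $T$ now refer to the circle, and put $\mathcal J=U\hW^{-1}=Z_\infty^{-1}Z_0$ and $\tau=\det[T(\mathcal J)T(\mathcal J^{-1})]$. Then
\[
\frac d{dt}\log\tau=\tr\big[T(\mathcal J)^{-1}T(\dot{\mathcal J})-T(\mathcal J^{-1}\dot{\mathcal J})\big]
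+\tr\big[\dot T(\mathcal J^{-1})\,T(\mathcal J^{-1})^{-1}+T(\mathcal J^{-1}\dot{\mathcal J})\big].
\]
By \eqref{trace} and \eqref{match}, the first trace is $[I-\oint\tr(\hW^{-1}\hW'U^{-1}\dot U)]/2\pi i$. Since $T(\mathcal J^{-1})=T(\hW)U^{-1}$, the second one is $\tr[\cC\hW U^{-1}\dot U(1-\cC)\hW^{-1}\cC]=\oint\tr(\hW^{-1}\hW'U^{-1}\dot U)/2\pi i$. So $I=2\pi i\,\frac d{dt}\log\tau$.

The last integral in \eqref{glue2} cancels the one in Lemma \ref{mean}, because $(J^\inn)^{-1}\dot J^\inn\simeq2\pi i\sum_a\dot\beta_a\Pi_a^\inn$. Integrating Lemma \ref{diff} from $t=0$ to $1$, we obtain
\begin{equation}\label{logF}
\log F\simeq2\pi i\,\beta\cdot\cN+\beta^2\log\hbar+2\pi i\,\beta\cdot\mathfrak m+\int_0^1(\omega_\out+\omega_\inn)\,dt+\log\tau .
\end{equation}

It remains to expand $\tau$. Conjugation by $U$ gives $\tau=\det(1+\mathsf A\mathsf D)$, where $\mathsf A=U^{-1}\cC U-\cC$ and $\mathsf D=\hW^{-1}\cC\hW-\cC$ have the kernels
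\[
\frac{U(z)^{-1}U(\tilde z)-1}{2\pi i(\tilde z-z)},\qquad\frac{\hW(z)^{-1}\hW(\tilde z)-1}{2\pi i(\tilde z-z)} .
\]
The expansion of $W$ shows that $\hbar^{-B}\mathsf D\hbar^B$ is a regular series in trace norm, without constant term. The operator $\hbar^{-B}\mathsf A\hbar^B$ is block diagonal. In block $a$, its diagonal entries are regular series, and its off-diagonal entries are regular series times $(\hbar^{2\beta_a}e^{2\pi i\cN_a})^{\pm1}$, which comes from $\Theta\hbar^B$. So $\tr(\mathsf A\mathsf D)^j$ contains only terms $\hbar^kX^m$ with $|m|\le j\le k$. Each such term is $O(\hbar^{k(1-2\delta)})$. Expanding $\log\tau$ and exponentiating \eqref{logF} proves \eqref{exp}.

\subsection{The first two coefficients}

\emph{The coefficient $c_{00}$.} At $\hbar=0$ the outer problem is explicit. Let $\lambda=(2\kappa-iv_a)/(2\kappa+iv_a)$. Up to constant left factors, block $a$ of the solution is $\Xi\lambda^{\beta_a\sigma_3}\Xi^{-1}$ outside $\Gamma$ and $\Xi(-\lambda)^{\beta_a\sigma_3}\Xi^{-1}$ inside. These matrices are even in $\kappa$, with cuts on $[V(y_a),\mu]$ and $[\mu,\infty)$ respectively. Near $\mu$, $\lambda\approx v_a^2/z$ from above and $\lambda\approx z/v_a^2$ from below. The integrand of $\omega_\out$ is $2\pi i\beta_a\dot\beta_a\lambda'/\lambda$, so
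\[
\omega_\out=-2\sum_a\beta_a\dot\beta_a\log v_a^2 .
\]
The inner problem at $\hbar=0$ depends only on $\beta$, $\tx_1$, $\tx_2$ and $\tL$. Rescaling $\zeta$ shows that $\omega_\inn+\tr(B\dot B)\log\tL$ depends only on $\beta$ and the angles $\theta_a$. Therefore
\begin{equation}\label{univ}
c_{00}=\mathcal A(\beta,\theta_1,\theta_2)\prod_a(v_a^2\tL)^{-\beta_a^2},
\end{equation}
with a function $\mathcal A$ that is the same for all traps.

We read $\mathcal A$ off the trap $V=x^2$, $\mu=1$. There $\hbar=1/2N$, $y_a=-\cos\theta_a$ and $\Lambda_a=8N\sin^3\theta_a$, and the particles are distributed as the eigenvalues of the Gaussian unitary ensemble with weight $e^{-2Nx^2}$. For $|\Re\beta_a|<1/4$ and distinct $y_a\in(-1,1)$, Theorem 1.1 of Ref.\ \cite{Cha}, with two jumps and no root singularity, states that
\[
F=e^{2\pi i\beta\cdot\cN}\left(\frac{1-y_1y_2-\sqrt{(1-y_1^2)(1-y_2^2)}}{|y_1-y_2|}\right)^{2\beta_1\beta_2}
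\prod_a\frac{G(1+\beta_a)G(1-\beta_a)}{[8N(1-y_a^2)^{3/2}]^{\beta_a^2}}\;(1+o(1)).
\]
The large bracket equals $\eta$, so $c_{00}=A$ in this trap. Now $\hbar\Lambda_a=\frac2\pi v_a^2\tL\sin\theta_a$, so $A$ has the form \eqref{univ}. All pairs of angles occur in the harmonic trap, and hence $c_{00}=A$ in every trap.

\emph{The coefficient $c_{01}$.} Since $A$ is even, we must show that the non-oscillating term of order $\hbar$ in \eqref{logF} is odd in $\beta$. This is clear for $\beta\cdot\mathfrak m$. Three contributions remain.

(i) We have $\Xi(-\hbar)=\sigma_3\,\Xi(\hbar)\,\sigma_1$, so $\pi_a(-\hbar)=\sigma_3(1-\pi_a(\hbar))\sigma_3$. The change $(\hbar,\beta)\to(-\hbar,-\beta)$ thus alters each block of $J^\out$ only by a constant conjugation and a constant scalar factor. It leaves $\omega_\out$ invariant, and the term of order $\hbar$ is odd.

(ii) We work modulo $\hbar^2$. By \eqref{alpha}, the change $(\zeta,\hbar)\to(-\zeta,-\hbar)$ reverses $\alpha_a$ and $\alpha$. In \eqref{LR} this sends $L_a$ to $\sigma_1L_a$ and $R_a$ to $-\sigma_1R_a$. With $\Sigma=\sigma_1\oplus\sigma_1$ we get $J^\inn(\zeta;-\hbar,-\beta)=\Sigma\,J^\inn(-\zeta;\hbar,\beta)^{-1}\Sigma$, and by uniqueness
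\begin{equation}\label{sym}
\Phi(\zeta;-\hbar,-\beta)=C^{-1}\,\Sigma\,\Phi(-\zeta;\hbar,\beta)\,\Sigma .
\end{equation}
So $\omega_\inn(-\hbar,-\beta)$ is the finite part of the integral of $\tr(\Phi_-^{-1}\Phi_-'\dot JJ^{-1})$, with $J=J^\inn$. This integrand differs from that of $\omega_\inn(\hbar,\beta)$ by $\tr(J^{-1}J'J^{-1}\dot J)$. That trace vanishes. Indeed, $J$ and $J^{-1}\dot JJ^{-1}$ are constant combinations of the three mutually annihilating projections $\mathsf p_i=\Pi_1^\inn$, $\Pi_2^\inn-\Pi_1^\inn$, $1-\Pi_2^\inn$, and $\tr(\mathsf p_i\mathsf p_j')=0$. Again the term of order $\hbar$ is odd.

(iii) The first term of $\log\tau$ is $-\hbar\tr\big(U(0)^{-1}U'(0)\,\hbar^BW_1\hbar^{-B}\big)$. At $\hbar=0$, block $a$ of $U$ is a constant times $\hX(z\lambda)^{\beta_a\sigma_3}$, so the diagonal of $U^{-1}U'$ at $z=0$ is $2\beta_a\sigma_3/v_a^2$. The non-oscillating part is therefore $-2\hbar\sum_a\beta_av_a^{-2}\tr(\sigma_3W_1^{aa})$, where $W_1^{aa}$ is a diagonal block of $W_1$. By \eqref{sym}, $\tr(\sigma_3W_1^{aa})$ is even in $\beta$, so this part is odd too.

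This completes the proof of Proposition \ref{small}.

\section{From small counting parameters to bosons}\label{s4}

\subsection{Continuation in the counting parameters}

An expansion to all orders near $\beta=0$ propagates to all $\beta$, provided the function is periodic and grows at most like a power of $N$.

\begin{lemma}\label{cont}
Let $\cG_N(\beta,y)$ be entire in $\beta$ and continuous in $y$. Assume that
\begin{enumerate}
\item[(a)] on each compact set of $(\beta,y)$, $\cG_N$ is bounded by a power of $N$;
\item[(b)] $\cG_N(\beta+m,y)=\hbar^{-m^2}X^{-m}\,\cG_N(\beta,y)$ for $m\in\mathbb Z^2$;
\item[(c)] for small $\beta$, $\cG_N$ has an expansion of the form \eqref{exp}.
\end{enumerate}
Then the coefficients $c_k=c_{0k}$ extend to entire functions of $\beta$, smooth in $y$, and uniformly on compact sets
\begin{equation}\label{concl}
\cG_N(\beta,y)\sim\sum_{m\in\mathbb Z^2}\sum_{k\ge0}c_k(\beta+m,y)\,\hbar^{m^2+k}X^m .
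\end{equation}
\end{lemma}

\begin{proof}
We use Hadamard's three-circle theorem on complex lines through the origin. If an entire function is $O(\hbar^K)$ on the polydisc of radius $\delta$ and $O(\hbar^{-s})$ on that of radius $R^2/\delta$, then it is $O(\hbar^{(K-s)/2})$ on that of radius $R$.

\emph{Step 1: removing the oscillations.} Multiply $\cG_N$ by a smooth cutoff in $y$, equal to $1$ near the compact set of interest. Convolve it with $\hbar^{-1}\varphi(y/\sqrt\hbar)$, where $\varphi$ is a Schwartz function whose Fourier transform equals $1$ near $0$. Call the result $\bar\cG_N$. This changes smooth coefficients by $O(\hbar^\infty)$. It makes the terms with $m\ne0$ of order $\hbar^\infty$, by integration by parts, because $\partial_a\cN_a\ge c/\hbar$. So $\bar\cG_N\sim\sum_kc_k\hbar^k$ for small $\beta$. Also, $\bar\cG_N$ is entire and satisfies (a).

\emph{Step 2: extending the coefficients.} Replacing $N$ by $lN$ divides $\hbar$ by $l$. So there are constants $a_1,\dots,a_K$ such that $\mathcal R_N=\sum_la_l\bar\cG_{lN}=c_0+O(N^{-K})$ for small $\beta$. By the three-circle bound, $\mathcal R_{2N}-\mathcal R_N=O(N^{(s-K)/2})$ on the polydisc of radius $R$, with $s$ independent of $K$. Take $K>s$ and sum over $N=2^j$. This shows that $c_0$ extends to that polydisc, and $R$ is arbitrary.

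Repeating the argument with $(\bar\cG_N-c_0)/\hbar$, and so on, extends every $c_k$. Applying it to the $y$-derivatives of $\bar\cG_N$ gives smoothness in $y$. One more use of the three-circle bound shows that $\bar\cG_N\sim\sum_kc_k\hbar^k$ on every compact set of $\beta$.

\emph{Step 3: identifying the harmonics.} Apply the smoothing of Step 1 to both sides of (b), for small $\beta$. This gives $\sum_kc_k(\beta+m)\hbar^k\sim\sum_kc_{mk}(\beta)\hbar^{k-m^2}$. Hence $c_{mk}=0$ for $k<m^2$, and $c_{m,m^2+k}(\beta)=c_k(\beta+m)$. So \eqref{concl} holds for small $\beta$.

\emph{Step 4: all $\beta$.} Truncate \eqref{concl} at $m^2+k<K$. The remainder is entire, and it is $O(\hbar^{K/2})$ for small $\beta$. On any polydisc it is $O(\hbar^{-s})$ with $s$ independent of $K$, because $m^2+2m\cdot\Re\beta\ge-(\Re\beta)^2$. The three-circle bound concludes the proof.
\end{proof}

The growth condition is supplied by positivity.

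\begin{lemma}\label{bound}
On compact sets of $(\beta,y)$, the functions $g$, $F$ and each $y$-derivative of $F$ are bounded by $|e^{2\pi i\beta\cdot\cN}|$ times a power of $N$.
\end{lemma}

\begin{proof}
The matrix $M_+=P|f|P$ is bounded below by a positive constant, and $\det M_+=F(i\Im\beta)$. By the Cauchy-Schwarz inequality, $M_+^{-1/2}MM_+^{-1/2}$ is a contraction, so its adjugate has norm at most $1$. The Schr\"odinger equation bounds each derivative of $\phi_j$, $j<N$, by a power of $N$. Differentiate $\det(M_+^{-1/2}MM_+^{-1/2})$ column by column, with $M_+$ frozen, and use Hadamard's inequality. This shows that $g$ and the derivatives of $F$ are at most $\det M_+$ times a power of $N$.

Let $\epsilon_j\in[0,1]$ be the eigenvalues of $P\chi_aP$. For real bounded $s$,
\[
\big\langle e^{s(n_a-\langle n_a\rangle)}\big\rangle=\prod_j\big(1+(e^s-1)\epsilon_j\big)e^{-s\epsilon_j}\le e^{c\sum_j\epsilon_j(1-\epsilon_j)}=e^{c\operatorname{Var}n_a}.
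\]
Cauchy's estimates applied to \eqref{logF} give $\operatorname{Var}n_a=O(\log N)$ and $\langle n_a\rangle=\cN_a+O(1)$. The Cauchy-Schwarz inequality in $\det M_+=\langle e^{-2\pi\sum_an_a\Im\beta_a}\rangle$ finishes the proof.
\end{proof}

\begin{theorem}\label{fcs}
Uniformly on compact sets of $\beta\in\mathbb C^2$ and of $x_1<y_1<y_2<x_2$,
\begin{equation}\label{FH}
F(\beta)\sim\sum_{n\in\beta+\mathbb Z^2}e^{2\pi i\,n\cdot\cN}\,\hbar^{n^2}\sum_{k\ge0}c_k(n,y)\,\hbar^k .
\end{equation}
The $c_k$ are entire in $n$ and smooth in $y$, $c_0$ is the even function \eqref{A}, and $c_1$ is odd in $n$. The expansion may be differentiated in $y$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{cont} to $\cG_N=Fe^{-2\pi i\beta\cdot\cN}\hbar^{-\beta^2}$. Condition (a) is Lemma \ref{bound}, (b) is the periodicity of $F$, and (c) is Proposition \ref{small}. The remainder can be made smaller than any power of $\hbar$, while each of its derivatives is bounded by a fixed power of $N$. Interpolation then shows that its derivatives are as small as we wish.
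\end{proof}

\subsection{The one-particle density matrix}

We now prove Theorem \ref{main}. Put $\beta=\beta^*+\gamma$ with $\gamma$ small, and from here on form $X^m$ with $\gamma$ in place of $\beta$. Insert \eqref{FH} into \eqref{bil}, with $n=\gamma+\nu$ and $\nu\in(\mathbb Z+\frac12)^2$. Let $c(n)=\sum_kc_k(n)\hbar^k$, and let $\mathcal D_a$ be the bilinear derivative, $\mathcal D_a\,c\cdot\tilde c=(\partial_ac)\,\tilde c-c\,\partial_a\tilde c$. Then
\begin{equation}\label{pairs}
-d_1d_2\,g^2\sim\frac12\,e^{4\pi i\gamma\cdot\cN}\hbar^{2\gamma^2}\sum_{\nu,\tilde\nu}X^{\nu+\tilde\nu}\,\hbar^{\nu^2+\tilde\nu^2}
\prod_a\big[2\pi i\rho_a(\nu_a-\tilde\nu_a)+\mathcal D_a\big]\;c(\gamma+\nu)\cdot c(\gamma+\tilde\nu).
\end{equation}
Since $\rho_a\propto1/\hbar$, the pair $(\nu,\tilde\nu)$ contributes $X^{\nu+\tilde\nu}\hbar^{-1+\varepsilon_1+\varepsilon_2}$ times a regular series, where
\[
\varepsilon_a=\nu_a^2+\tilde\nu_a^2-\tfrac12+\delta_{\nu_a\tilde\nu_a}.
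\]
This number is an integer, and $\varepsilon_a\ge|\nu_a+\tilde\nu_a|$. It vanishes only if $\nu_a=-\tilde\nu_a=\pm\frac12$.

The four pairs with $\varepsilon_1=\varepsilon_2=0$ give the leading term. The relations $G(1+s)=\Gamma(s)G(s)$ and $\Gamma(\frac12+s)\Gamma(\frac12-s)=\pi/\cos\pi s$ turn it into
\[
4\rho_1\rho_2\,(\eta^{-1}-\eta)\,G^8(\tfrac32)\,e^{4\pi i\gamma\cdot\cN}\,\eta^{4\gamma_1\gamma_2}\prod_a\cos(\pi\gamma_a)\,b(\gamma_a)^2\Lambda_a^{-2\gamma_a^2-1/2}.
\]
On the left of \eqref{pairs} we have $-d_1d_2=4e^{i\pi\gamma_1+3i\pi\gamma_2}\cos\pi\gamma_1\cos\pi\gamma_2$. Moreover,
\[
\eta^{-1}-\eta=\frac{\sin\theta_1\sin\theta_2}{\big|\sin\frac{\theta_1-\theta_2}2\sin\frac{\theta_1+\theta_2}2\big|},\qquad\text{so that}\qquad
G^8(\tfrac32)\,\frac{\rho_1\rho_2(\eta^{-1}-\eta)}{\sqrt{\Lambda_1\Lambda_2}}=g_{\rm CFT}^2 .
\]
We can now take the square root of \eqref{pairs}. The sign is fixed by continuity in $\gamma$ and by $g_1\ge0$. For small $\gamma$ we get
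\begin{equation}\label{gg}
g(\beta^*+\gamma)\sim g_{\rm CFT}\,e^{-\frac{i\pi}2(\gamma_1+3\gamma_2)}\,e^{2\pi i\gamma\cdot\cN}\,\eta^{2\gamma_1\gamma_2}\prod_ab(\gamma_a)\Lambda_a^{-\gamma_a^2}
\;\Big[1+\sum_{k\ge1}\sum_{|m|\le k}e_{mk}(\gamma,y)\,\hbar^kX^m\Big],
\end{equation}
with coefficients $e_{mk}$ analytic in $\gamma$ and smooth in $y$.

Next we show that $e_{01}=0$ at $\gamma=0$. Non-oscillating terms in \eqref{pairs} have $\tilde\nu=-\nu$. For them $\varepsilon_a$ is $0$ or at least $4$, so only the four leading pairs matter. At relative order $\hbar$, these produce terms proportional to
\[
A(\nu)\,[c_1(\nu)+c_1(-\nu)]\qquad\text{and}\qquad\mathcal D_a\,A(\nu)\cdot A(-\nu).
\]
Both vanish, because $c_1$ is odd and $A$ is even.

Finally, apply Lemma \ref{cont} once more, in the variable $\gamma$, to
\[
\cG_N=\hbar^{1/2}\,g(\beta^*+\gamma)\,e^{-2\pi i\gamma\cdot\cN}\,\hbar^{-\gamma^2}.
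\]
Condition (a) is Lemma \ref{bound}, (b) is the periodicity of $g$, and (c) is \eqref{gg}. The conclusion at $\gamma=0$ is that $g_1$ is a sum over $(p,q)\in\mathbb Z^2$. The leading part of the term $(p,q)$ is the prefactor of \eqref{gg} evaluated at $\gamma=(p,q)$, and its corrections form a regular series. That prefactor does not vanish, since $G$ has no zero at half-integers, and $e^{-\frac{i\pi}2(p+3q)}=i^{\,q-p}$. This is Eq.\ \eqref{full}, and $d_{001}=0$ because $e_{01}(0,y)=0$. Taking $K=2$ gives Eq.\ \eqref{first}. \qed

\section{Analytical checks}\label{s5}

The following comparisons are not part of the proof.

\emph{Harmonic trap.} Here $\Lambda=8N\sin^3\theta$, and for $p>0$
\[
b(p)=\prod_{j=1}^p\frac{\Gamma(\frac12+j)}{\Gamma(\frac32-j)} .
\]
The amplitudes $b(p)b(q)\eta^{2pq}\Lambda^{-p^2}\Lambda'^{-q^2}$ are then those of Gangardt's replica calculation \cite{Gan}.

\emph{Uniform gas.} Let $s=x'-x$ become small, formally, and put $k_F=\pi\rho$. Then $\eta\Lambda\approx2k_Fs$. The terms $(p,q)=\pm(1,-1)$ of \eqref{full} add up to $-\cos(2k_Fs)/[8(k_Fs)^2]$. This is the first oscillating correction of Vaidya and Tracy \cite{VT}, with the sign as corrected in Ref.\ \cite{Gan}.

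\emph{Friedel oscillations by two routes.} Take $\beta_2=0$ and work to first order in $\beta_1$. In Theorem \ref{fcs}, the terms $n_1=\beta_1\pm1$ add $-2i\beta_1\sin(2\pi\cN_1)/\Lambda_1$ to $\log F$. This uses only periodicity and the zeros of $G$. The same term can be computed directly from $\tau$. The off-diagonal entries of $U^{-1}U'(0)$ in the first block are $-e^{\pm i(2\pi\cN_1-\pi/2)}/v_1^2$, and those of $W_1$ are
\[
-i\beta_1\int_{-\infty}^\infty\frac{e^{\pm(\tL-2\tx_1)s}}{2\cosh\tL s}\,ds=-\frac{i\pi\beta_1}{2\tL\sin\theta_1}.
\]
So the oscillating part of $\log\tau$ is $-i\pi\hbar\beta_1\sin(2\pi\cN_1)/(v_1^2\tL\sin\theta_1)$. The two results agree.

\section{Conclusion}\label{s6}

We have shown that the CFT formula \eqref{cft} is the first term of a complete asymptotic expansion in any smooth trap with a connected cloud and regular edges. The expansion contains only integer powers of $1/N$ and no logarithms. We end with some extensions and limitations.

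First, the last application of Lemma \ref{cont} expands $g(\beta)$ for every complex $\beta$. On the line $\beta_1=-\beta_2$, the weight $f$ is a constant phase between the two points and equals $1$ elsewhere. There $g$ is the density matrix of impenetrable anyons, which is therefore also known to all orders in a general trap.

Second, apart from $d_{pq0}$ and $d_{001}$, we have not evaluated the coefficients $d_{pqk}$. They are determined by the outer and inner problems of section \ref{s3}. The smooth term of order $1/N^2$ would be the natural next one to compute.

Third, the estimates hold for distinct points inside the cloud. They do not cover merging points, the edges, or clouds made of several intervals, each of which calls for a different local problem. At finite coupling \cite{BD2} the determinant is lost altogether, and a proof would need other ideas.

\end{document}
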